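\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\lgot}{\mathfrak{l}}
\newcommand{\rgot}{\mathfrak{r}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lt}{\tilde{L}}
\newcommand{\esp}{\varepsilon}
\newcommand{\spinq}{\mathcal{Q}_{\rm spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\T}{{\rm T}}

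\begin{document}

\title{Spin-quantization commutes with reduction for elliptic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the unitary representation attached to an arbitrary admissible elliptic orbit of a real reductive group, tempered or not. We show that its restriction to a reductive subgroup is given by the Spin-quantization of the reduced spaces, as soon as the moment map is proper and takes semisimple values.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $G$ be a connected linear reductive Lie group, with Cartan decomposition $\ggot=\kgot\oplus\pgot$. A coadjoint orbit $\Ocal=G\cdot\xi$ is {\em elliptic} when $\xi$ can be chosen in $\kgot\simeq\kgot^*$. Such an element defines a parabolic subalgebra $\qgot_\xi\subset\ggot_\C$, and we write $\delta_\xi$ for half the sum of the weights of $\ggot_\C/\qgot_\xi$. The orbit is {\em admissible} when $\xi-\delta_\xi$ is the weight of a character of the stabilizer $G_\xi$. The work of Zuckerman and Vogan \cite{Vogan,KV} then provides a unitary representation
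$$
\pi^G_\Ocal,
$$
usually denoted $A_\qgot(\lambda)$, which is the Spin-quantization of $\Ocal$. For $G$ semisimple this family contains the discrete series and every irreducible unitary representation having non-zero cohomology \cite{VZ}. When $[G_\xi,G_\xi]$ is not compact, $\pi^G_\Ocal$ is in general not tempered.

Let $G\subset G'$ be two such groups, and let $\Ocal'$ be an admissible elliptic orbit of $G'$. The action of $G$ on $\Ocal'$ is Hamiltonian, with moment map the projection $\Phi:\Ocal'\to\ggot^*$. The purpose of this paper is to decompose the restriction of $\pi^{G'}_{\Ocal'}$ to $G$ by means of the reduced spaces $\Phi^{-1}(\Ocal)/G$, following the principle of Guillemin and Sternberg \cite{GS}.

For compact groups this is a case of Paradan's theorem \cite{P12}, later extended to ${\rm Spin}^c$ manifolds by Paradan and Vergne \cite{PV}. For non-compact groups, results of this kind concern tempered representations: the $K$-multiplicities \cite{P03,HSY}, and the admissible restrictions of the discrete series \cite{P15,P19}. Admissible restrictions of the modules $A_\qgot(\lambda)$ were characterized by Kobayashi \cite{Kob94,Kob98}, and explicit laws were obtained in many cases, for instance in \cite{Kob93,GW,DV}. The closest work is due to Oshima. He embeds a discretely decomposable restriction in a sum of derived functor modules \cite{O15}, and he finds the exact decomposition for symmetric pairs by going through their classification \cite{O24}.

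The new feature here is that the stabilizers are not compact. The action of $G$ on $\Ocal'$ is in general not proper, and the orbits in the image of $\Phi$ may all be singular. The {\em rho shift} of \cite{P12} then involves a non-compact Levi subgroup. We work under the following assumption.

\medskip
\noindent{\bf (H)} {\em The map $\Phi$ is proper, and its image consists of semisimple elements.}
\medskip

Properness is the classical counterpart of admissibility. The second condition says that no nilpotent orbit has to be quantized. Given properness, it holds automatically when $[G'_\lambda,G'_\lambda]$ is compact for $\lambda\in\Ocal'$, when $G$ is compact, and when $K$ is transitive on $\Ocal'\cap\kgot'$ (Proposition \ref{prop:criterion}).

Let $\tgot_+$ be a Weyl chamber of $K$ in a Cartan subalgebra $\tgot\subset\kgot$. A {\em facet} of $\tgot$ is a class of elements $\xi$ having the same $\qgot_\xi$. Under (H), the set $\Delta=\Phi(\Ocal')\cap\tgot_+$ turns out to be convex, with its relative interior in a single facet $\sigma$. Let $\widehat\sigma$ be the set of $\mu\in\sigma$ such that $G\cdot\mu$ is admissible and $\pi^G_{G\cdot\mu}\neq0$. For $\mu\in\widehat\sigma$ the reduced space
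$$
M_\mu=\Phi^{-1}(G\cdot\mu)/G
$$
is compact, and it has a Spin-quantization $\spinq(M_\mu)\in\Z$ (Section \ref{sec:reduced}). This number is zero unless $\mu$ lies in the relative interior of $\Delta$.

Our main result is the following.

\begin{theo}\label{theo:intro}
Let $\Ocal'$ be an admissible elliptic orbit of $G'$ satisfying {\rm (H)}. The restriction of $\pi^{G'}_{\Ocal'}$ to $G$ is a discrete sum of irreducible representations with finite multiplicities, and
$$
\pi^{G'}_{\Ocal'}\big\vert_G=\sum_{\mu\in\widehat\sigma}\spinq(M_\mu)\ \pi^G_{G\cdot\mu}.
$$
\end{theo}

The equality means that every irreducible representation has the same multiplicity on both sides. The parameter of $\Ocal'$ is not assumed to be large, and the pair $(G',G)$ is not assumed to be symmetric. When $G'_\lambda$ is a compact Cartan subgroup we recover the multiplicity formula of \cite{P19}.

We do not treat the proper moment maps whose image contains non-semisimple elements. The formula cannot hold unchanged there (Example \ref{ex:ladder}), and for this reason our result does not contain all the laws of \cite{O24}.

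\bigskip

Here is the plan of the proof. The multiplicities of $K$ do not determine a non-tempered representation, so we have to work with the modules themselves. The representation $\pi^{G'}_{\Ocal'}$ is the local cohomology of a flag variety $X$ along a compact submanifold $C$. Nahm's equations identify $\Ocal'$ with the conormal bundle of $C$, as in the work of Vergne \cite{Vergne} and Bielawski \cite{Biel}. Using this identification, we prove that (H) forces the $G_\C$-orbits to meet $C$ with constant rank.

This gives a single parabolic subalgebra $\qgot\subset\ggot_\C$ and a single K\"ahler manifold $Y$, which play two roles. On the symplectic side, $Y$ is a cross-section for the action of $G$ on $\Ocal'$. On the quantum side, $\pi^{G'}_{\Ocal'}\vert_G$ is induced from $\qgot$ by the quantization of $Y$. The non-compact part of the Levi subgroup acts trivially on $Y$, so the theorem of \cite{P12} can be applied to the symplectic cuts of $Y$.

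The filtration by normal derivatives that we use goes back to Jakobsen and Vergne \cite{JV}. Its form for $\mathcal{D}$-modules, and the idea of attaching a parabolic subalgebra of $\ggot_\C$ to a point of $C$, are due to Oshima \cite{O15}.

\bigskip

{\bf Notations.} The groups $G\subset G'\subset GL(n,\R)$ are identity components of real algebraic groups stable under transposition. The Cartan involution is $\theta(A)=-A^{t}$, and $K\subset K'$ are the maximal compact subgroups. Complexifications are connected, and the bar is the conjugation relative to $\ggot'$. Orthogonals are taken for the form $B(A,A')={\rm tr}(AA')$. The form $(\,,)=-B$ identifies $\ggot$ and $\ggot'$ with their duals, so that $\Phi:\Ocal'\to\ggot$ is the orthogonal projection. We denote by $\Phi_K$ its component in $\kgot$.

Weights of the maximal torus $T=\exp\tgot$ are seen as elements of $\tgot$, and $\C_\nu$ is the character of weight $\nu$. For $\xi\in\kgot$, the subalgebra $\qgot_\xi$ is the sum of the eigenspaces of $-i\ad\xi$ with eigenvalue $\leq0$, and $\ugot_\xi$ is its nilradical. The same notation is used in $\ggot'$. The canonical bundle of an almost complex manifold $M$ is denoted $\kappa_M$.

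\section{Spin-quantization of elliptic orbits}

\subsection{Spin-quantization: definitions}\label{sec:def}

Let $\qgot\subset\ggot_\C$ be a $\theta$-stable parabolic subalgebra, with nilradical $\ugot$. It is of the form $\qgot_\zeta$ with $\zeta\in\kgot$. We put $L=G_\zeta$ and $K_L=K\cap L$; both groups are connected. The Lie algebra of $L$ is the orthogonal sum of two ideals
$$
\lgot=\lgot_c\oplus\lgot_n,\qquad \lgot_n=(\lgot\cap\pgot)+[\lgot\cap\pgot,\lgot\cap\pgot],\qquad \lgot_c\subset\kgot.
$$
Let $\delta_\qgot$ and $\delta^n_\qgot$ be the half sums of the weights of $\ggot_\C/\qgot$ and of $\pgot_\C/(\qgot\cap\pgot_\C)$. They are central in the Lie algebra $\kgot_L$ of $K_L$.

In $X_\qgot=G_\C/Q$, the $K_\C$-orbit $C_\qgot$ of the base point is closed. Let $c$ be its codimension. A finite dimensional $(\lgot,K_L)$-module $W$, extended trivially to $\ugot$, defines a $(\ggot,K_\C)$-equivariant vector bundle $\mathcal{W}$ on the formal neighborhood of $C_\qgot$. With $\Hcal^c$ the sheaf of algebraic local cohomology, we put
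$$
I^j_\qgot(W)=H^j\big(C_\qgot,\Hcal^c_{C_\qgot}(\mathcal{W})\big),\qquad I_\qgot(W)=\sum_j(-1)^jI^j_\qgot(W).
$$
By the duality theorem \cite{HMSW,O13}, the $I^j_\qgot(W)$ are the modules cohomologically induced from $W$. We need three facts about them \cite{Vogan,KV}.

\begin{itemize}
\item[(A)] They are $(\ggot,K)$-modules of finite length. If $W$ is irreducible with highest weight $\nu$, their infinitesimal character is $\nu+\rho_G$. Here the positive roots of $\ggot$ are chosen to contain those of $\ggot_\C/\qgot$.
\item[(B)] Let $\Ocal=G\cdot\xi$ be admissible, and let $W$ be the character of $G_\xi$ of weight $\xi-\delta_\xi$. Then $I^j_{\qgot_\xi}(W)=0$ for $j>0$, and $I^0_{\qgot_\xi}(W)$ is unitarizable.
\item[(C)] Call $\xi$ {\em good} if $\xi+\rho_{G_\xi}$ is regular and dominant. In that case the module in (B) is non-zero and irreducible.
\end{itemize}

\begin{defi}
The Spin-quantization $\pi^G_\Ocal$ of an admissible elliptic orbit is the module $I^0_{\qgot_\xi}(W)$ of {\rm (B)}, or its Hilbert completion.
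\end{defi}

The orbit $\Ocal$ retracts equivariantly on $K\cdot\xi$. Hence it carries a $K$-equivariant line bundle $\Lt_\Ocal$ whose fiber at $\xi$ has weight
$$
\xi^\sharp=\xi-\delta_\xi+2\delta^n_{\qgot_\xi}.
$$
This bundle Spin-prequantizes $\Ocal$ in the sense recalled in Section \ref{sec:compact}.

\subsection{Functorial properties}

The first lemma is a form of induction in stages. The estimate in its proof is the one used in \cite[Section 4.1]{P12}.

\begin{lem}\label{lem:stages}
Suppose that $\tgot\subset\lgot$. Let $\mu\in\tgot\cap\lgot_c$ be admissible and dominant for $K_L$, with $\ugot\subset\ugot_\mu$. Put $\nu=\mu-\delta_\mu$. If $\nu$ is dominant for $K_L$ then
$$
\pi^G_{G\cdot\mu}=I_\qgot(V^{K_L}_\nu),
$$
where $\lgot_n$ acts trivially on the irreducible module $V^{K_L}_\nu$. Otherwise $\pi^G_{G\cdot\mu}=0$.
\end{lem}

\begin{proof}
We have $\qgot_\mu\subset\qgot$, and the two subalgebras have the same intersection with $\pgot_\C$. So $X_{\qgot_\mu}\to X_\qgot$ has fiber $K_L/K_\mu$, and $C_{\qgot_\mu}$ is the preimage of $C_\qgot$. By the Leray spectral sequence, $\pi^G_{G\cdot\mu}=I_\qgot(W)$, where $W$ is the Euler characteristic of the line bundle of weight $\nu$ on $K_L/K_\mu$.

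Let $\rho$ and $\rho_\mu$ be the half sums of the positive roots of $K_L$ and $K_\mu$. By the Borel--Weil--Bott theorem, it is enough to show that $\nu$ is dominant whenever $\nu+\rho$ is regular. Let $\nu'+\rho$ be the dominant conjugate of $\nu+\rho$. The element $a=\mu-\delta_\qgot$ is dominant and $\nu+\rho=a+\rho_\mu$. Hence $\|\nu'+\rho-a\|\leq\|\rho_\mu\|$. On the other hand
$$
(\nu'+\rho-a,\rho_\mu)=(\nu',\rho_\mu)+\|\rho_\mu\|^2\geq\|\rho_\mu\|^2 .
$$
So $\nu'+\rho-a=\rho_\mu$, that is $\nu'=\nu$.
\end{proof}

\begin{lem}\label{lem:good}
Let $\mu,\mu'$ be admissible elements of a facet $\sigma$, with $\mu$ good. If the infinitesimal characters attached to them are equal, then $\mu=\mu'$.
\end{lem}

\begin{proof}
Let $G_\sigma$ be the common stabilizer. The weight $\mu+\rho_{G_\sigma}$ is the dominant conjugate of $\mu'+\rho_{G_\sigma}$, and $\mu'$ is dominant. So $\|\mu+\rho_{G_\sigma}-\mu'\|\leq\|\rho_{G_\sigma}\|$. Since $\mu-\mu'$ is orthogonal to $\rho_{G_\sigma}$, it is zero.
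\end{proof}

\subsection{A K\"ahler model}

From now on $\Ocal'=G'\cdot\lambda$ is an admissible elliptic orbit, with $\lambda\in\kgot'$ and with symplectic form $\omega$. Let $X$ be the flag variety of $G'_\C$ of type $\qgot_\lambda$. We identify $C=K'\cdot\lambda$ with a closed $K'_\C$-orbit of $X$, so that the isotropy algebra at $x\in C$ is $\qgot_x$. Let $N$ be the normal bundle of $C$. Its dual is
$$
\Lambda=\{(x,v)\ \vert\ x\in C,\ v\in\ugot_x\cap\pgot'_\C\}\subset\T^*X .
$$
Let $\Ecal$ be the line bundle of weight $\lambda-\delta_\lambda$ on the formal neighborhood of $C$. Then $\Lt:=\Lt_{\Ocal'}$ restricts to $\Ecal\otimes\det N$ on $C$.

Let $U'\subset G'_\C$ be the compact group with Lie algebra $\kgot'\oplus i\pgot'$. Consider the moduli space $\mathcal{M}$ of the solutions of Nahm's equations on a half-line which converge to a $U'$-conjugate of $(\lambda,0,0)$. The following theorem is due to Kronheimer \cite{Kr} for regular $\lambda$, and to Biquard \cite{Biq} and Kovalev \cite{Kov} in general.

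\begin{theo}\label{theo:HK}
The space $\mathcal{M}$ is a hyperk\"ahler manifold, with complex structures $I_j$ and K\"ahler forms $\omega_j$. The group $U'$ acts on it with moment maps $\mu_1,\mu_2,\mu_3$.
\begin{itemize}
\item[a)] The map $\mu_1+i\mu_2$ is a diffeomorphism onto $G'_\C\cdot\lambda$, which carries $\omega_1+i\omega_2$ to the Kirillov--Kostant--Souriau form.
\item[b)] $(\mathcal{M},I_1)$ is equivariantly biholomorphic to $\T^*X$. The projection $(x,v)\mapsto v$ is $i(\mu_2+i\mu_3)$, and $\mu_1$ identifies the zero section with $U'\cdot\lambda$.
\item[c)] The automorphisms of $U'$ fixing $\lambda$ act on $\mathcal{M}$. Rotating the last two components of a solution defines an isometric circle action, which is scalar multiplication in $\T^*X$.
\end{itemize}
\end{theo}

\begin{prop}\label{prop:model}
There is a $K'$-equivariant diffeomorphism $\Ocal'\simeq\Lambda$, equal to the identity on $C$, with the following properties.
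\begin{itemize}
\item[1)] The form $\omega$ is K\"ahler on $\Lambda$.
\item[2)] If $m$ corresponds to $(x,v)$, the component of $m$ in $\pgot'$ is ${\rm Re}\,v$.
\item[3)] Scalar multiplication by $S^1$ is Hamiltonian. Its Hamiltonian $h\geq0$ is proper and vanishes on $C$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\iota$ be the automorphism of $\mathcal{M}$ induced by $\theta$, composed with the rotation by $\pi$. It is an $I_1$-holomorphic isometry which commutes with $K'$ and with the circle. It satisfies $\mu_1\circ\iota=\theta\mu_1$, and $\mu_j\circ\iota=-\theta\mu_j$ for $j=2,3$. We look at the component of its fixed set that contains $\lambda$.

In the model a), $\iota$ is the conjugation relative to $\ggot'$, so this component is $\Ocal'$. The form $\omega_2$ vanishes on it, and therefore $\omega_1$ restricts to $\omega$. In the model b), $\iota(x,v)=(\theta x,-\theta v)$, so the same component is $\Lambda$. On it $\mu_1\in\kgot'$ and $\mu_2,\mu_3\in i\pgot'$. This gives 1) and 2).

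The circle action is Hamiltonian because $\Lambda$ is simply connected. We normalize $h$ to vanish on $C$ and to increase along the rays of the fibers. Take a unit vector $A\in\kgot'$ and a constant $b>\|\ad A\|$ independent of $A$. The downward gradient flow of $m\mapsto(m,A)+b\,h(m)$ is the flow of a one-parameter subgroup of $K'_\C\times\C^*$, and it sends $v$ to $0$. So this function is bounded below by its minimum on $C$, hence by $-\|\lambda\|$. Letting $A$ vary, we get $b\,h(m)\geq\|m_{\kgot'}\|-\|\lambda\|$. As $\|m_{\pgot'}\|^2=\|m_{\kgot'}\|^2-\|\lambda\|^2$, the function $h$ is proper.
\end{proof}

We identify $\Ocal'$ with $\Lambda$ in what follows.

\subsection{Spin-quantization of the reduced spaces}\label{sec:reduced}

The next statement is proved in Sections \ref{sec:cross} and \ref{sec:mult}.

\begin{prop}\label{prop:reduced}
Assume {\rm (H)}.

$\bullet$ The set $\Delta=\Phi(\Ocal')\cap\tgot_+$ is convex, and $\Phi(\Ocal')=G\cdot\Delta$. The relative interior of $\Delta$ lies in a facet $\sigma$.

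$\bullet$ The set $\Phi^{-1}(\sigma)$ is a symplectic submanifold, on which the stabilizer $G_\sigma$ acts through the compact group $K_\sigma$.

$\bullet$ Let $\mu\in\widehat\sigma\cap\Delta$, and let $\esp$ be small, generic and parallel to $\Delta$. The Riemann--Roch number of the symplectic orbifold $\Phi^{-1}(\mu+\esp)/K_\sigma$, with coefficients in
$$
\big(\Lt\vert_{\Phi^{-1}(\mu+\esp)}\otimes\C_{-\mu^\sharp}\big)/K_\sigma ,
$$
does not depend on $\esp$.
\end{prop}

\begin{defi}
For $\mu\in\widehat\sigma\cap\Delta$, we denote this Riemann--Roch number by $\spinq(M_\mu)$. For $\mu\in\widehat\sigma\setminus\Delta$, we set $\spinq(M_\mu)=0$.
\end{defi}

If $\mu$ is on the relative boundary of $\Delta$, one may take $\mu+\esp\notin\Delta$, so that $\spinq(M_\mu)=0$.

\section{Spin-quantization commutes with reduction}

We write $[\pi:\tau]$ for the multiplicity of an irreducible $(\ggot,K)$-module $\tau$ in $\pi$. Here is the precise form of Theorem \ref{theo:intro}.

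\begin{theo}\label{theo:main}
Assume {\rm (H)}. As a $(\ggot,K)$-module, $\pi^{G'}_{\Ocal'}$ is a direct sum of irreducible modules. For every irreducible $\tau$ we have
$$
[\pi^{G'}_{\Ocal'}:\tau]=\sum_{\mu\in\widehat\sigma}\spinq(M_\mu)\,[\pi^G_{G\cdot\mu}:\tau],
$$
and the sum is finite. If $\mu\in\widehat\sigma$ is good, the irreducible representation $\pi^G_{G\cdot\mu}$ has multiplicity $\spinq(M_\mu)$.
\end{theo}

This section gathers the tools for the proof. In Section \ref{sec:proper} we draw the consequences of properness. In Section \ref{sec:parabolic} we attach a parabolic subalgebra of $\ggot_\C$ to each point of $C$. In Section \ref{sec:compact} we recall the theorem for compact groups.

\subsection{Proper moment maps}\label{sec:proper}

In this subsection and the next one, we assume only that $\Phi$ is proper.

\begin{lem}\label{lem:proper}
Let $m\in\Ocal'$ and $\xi=\Phi(m)$.
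\begin{itemize}
\item[1)] Every hyperbolic element of $\ggot_\xi$ fixes $m$. If $\xi\in\kgot$, then $\pgot\cap\ggot'_m=\pgot_\xi$.
\item[2)] The hyperbolic part of $\xi$ is zero. The map $\Phi_K$ is proper.
\end{itemize}
\end{lem}

\begin{proof}
Let $A\in\ggot_\xi$ be hyperbolic. The curve $e^{t\ad A}m$ stays in the compact set $\Phi^{-1}(\xi)$. It is a sum of real exponentials, so it is constant. This gives 1).

Let $\xi_h\in\ggot$ be the hyperbolic part of $\xi$. By 1) it commutes with the elliptic element $m$. The trace $B(m,\xi_h)$ is then both real and imaginary, hence zero. But $B(m,\xi_h)=B(\xi,\xi_h)=B(\xi_h,\xi_h)$, so $\xi_h=0$. It follows that $B(\xi,\xi)\leq0$, that is $\|\xi_\pgot\|\leq\|\xi_\kgot\|$. Hence $\Phi_K$ is proper.
\end{proof}

\begin{lem}\label{lem:invariants}
Let $\Sigma\subset\Lambda$ be a holomorphic subbundle over a closed connected complex submanifold of $C$. Suppose that $\Sigma$ is stable under a compact connected subgroup $U\subset K$, and that $\Phi_K(\Sigma)\subset{\rm Lie}(U)$. Then every $U$-invariant regular function on $\Sigma$ is constant.
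\end{lem}

\begin{proof}
The function $\|\Phi_K\|^2$ is proper and semi-algebraic on $\Ocal'$. It has finitely many critical values, so its critical set ${\rm Cr}$ is compact. Its gradient at $m$ is a multiple of $J(\Phi_K(m)\cdot m)$, where $J$ is the complex structure of $\Lambda$. Along $\Sigma$ this vector is tangent to the $U_\C$-orbits.

An invariant regular function $P$ on $\Sigma$ is therefore constant on the downward gradient lines. Each of these lines accumulates on ${\rm Cr}\cap\Sigma$. So $P$ is bounded. It is then constant on the fibers, and hence constant.
\end{proof}

\subsection{The parabolic subalgebra attached to a point}\label{sec:parabolic}

Let $f:\Lambda\to\pgot_\C$ be the holomorphic map sending $(x,v)$ to the projection of $v$. The component of $\Phi$ in $\pgot$ is ${\rm Re}\,f$. By Lemma \ref{lem:invariants}, the function $B(f,f)$ is zero. Since $B$ is definite on $\pgot$, we get
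\begin{equation}\label{eq:Lambda0}
\Lambda_0:=\Phi^{-1}(\kgot)=f^{-1}(0).
\end{equation}

For $x\in C$, the subspace $V_x=f(\Lambda_x)\subset\pgot_\C$ is isotropic. Its orthogonal in $\pgot_\C$ is
$$
V_x^\perp=\qgot_x\cap\pgot_\C .
$$
We have $V_x\cap\overline{V_x}=0$, and the orthogonal of $V_x\oplus\overline{V_x}$ is the complexification of $\pgot\cap\ggot'_x$. With Lemma \ref{lem:proper} this gives
\begin{equation}\label{eq:dim}
2\dim V_x=\dim\pgot-\dim\pgot_{\Phi(x)}.
\end{equation}

\begin{lem}\label{lem:parabolic}
Let $V=V_x$, and let $\kgot_V$ be the normalizer of $V$ in $\kgot_\C$. Then $\qgot=\kgot_V\oplus V^\perp$ is a $\theta$-stable parabolic subalgebra of $\ggot_\C$, with nilradical
$$
\ugot=[V,V^\perp]\oplus V .
$$
\end{lem}

\begin{proof}
The algebra $\qgot_x\cap\kgot_\C$ normalizes $V^\perp$, so it lies in $\kgot_V$. It contains $[V^\perp,V^\perp]$. Hence $\qgot$ is a subalgebra. It is algebraic, being the sum of $\kgot_V$ and $\qgot_x\cap\ggot_\C$.

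An element $A\in\kgot_\C$ lies in $\kgot_V$ exactly when $B(A,[V,V^\perp])=0$. So the orthogonal of $\qgot$ in $\ggot_\C$ is $\ugot=[V,V^\perp]\oplus V$. As $V\subset V^\perp$, we have $\ugot\subset\qgot$. Thus $\ugot$ is the kernel of the trace form on the algebraic Lie algebra $\qgot$, which is the Lie algebra of its unipotent radical. It lies in the nilradical $\mathfrak{n}$ of some Borel subalgebra, and $\qgot=\ugot^\perp$ contains the Borel subalgebra $\mathfrak{n}^\perp$.
\end{proof}

\begin{prop}\label{prop:criterion}
When $\Phi$ is proper, {\rm (H)} holds if and only if $\dim V_x$ is constant on $C$. This is the case if $[\ggot'_\lambda,\ggot'_\lambda]$ is compact, or if the normalizer of $\pgot$ in $K'$ is transitive on $C$.
\end{prop}

\begin{proof}
Assume (H), and let $\xi_j\to\xi$ in $\Phi(\Ocal')\cap\kgot$. After conjugating by elements of $K$ tending to $1$, we may suppose that $\xi_j\in\kgot_\xi$. For large $j$ we then have $\pgot_{\xi_j}\subset\pgot_\xi$.

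Suppose that this inclusion is strict for infinitely many $j$. For these $j$ the $G_\xi$-orbit of $\xi_j-\xi$ is connected and unbounded, so it contains a unit vector $e_j$. Let $e\in\ggot_\xi$ be a limit point of the $e_j$. It is non-zero, and it is nilpotent because the eigenvalues of $e_j$ tend to $0$. The set $\Phi(\Ocal')$ is closed and contains the $\xi+e_j$. So it contains $\xi+e$, which is not semisimple. This contradicts (H).

Hence $\dim\pgot_\xi$ is locally constant on $\Phi(\Ocal')\cap\kgot$. By (\ref{eq:dim}), $\dim V_x$ is constant on $C$. The converse is part 4) of Proposition \ref{prop:cross} below.

If $[\ggot'_\lambda,\ggot'_\lambda]$ is compact, the space $\pgot_{\Phi(x)}\subset\pgot'\cap\ggot'_x$ is abelian. It is then central in $\ggot_{\Phi(x)}$, and so it equals the centralizer in $\pgot$ of a Cartan subalgebra of $\kgot$. Its dimension does not depend on $x$. The last case is clear.
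\end{proof}

\subsection{The compact case}\label{sec:compact}

Let $U$ be a compact connected Lie group, and let $(M,\omega_M,\Psi)$ be a Hamiltonian $U$-manifold with a compatible almost complex structure. An equivariant line bundle $\Lt_M$ {\em Spin-prequantizes} $M$ when $\Lt_M^2\otimes\kappa_M^{-1}$ is a Kostant--Souriau line bundle for $(2\omega_M,2\Psi)$.

Suppose that $M$ is compact and connected. Let $\tau$ be the smallest face of the Weyl chamber whose closure contains the Kirwan polytope $\Delta(M)$. Then $\Psi^{-1}(\tau)$ is a symplectic submanifold on which $[U_\tau,U_\tau]$ acts trivially. Let $\rho$ and $\rho_\tau$ be the half sums of the positive roots of $U$ and $U_\tau$.

\begin{theo}[Paradan \cite{P12}]\label{theo:compact}
We have
$$
RR^U(M,\Lt_M)=\sum_{\nu\in\widehat U\cap\overline\tau}{\rm m}_\nu\,V^U_\nu ,
$$
where ${\rm m}_\nu=0$ if $\nu+\rho-\rho_\tau\notin\Delta(M)$. Otherwise ${\rm m}_\nu$ is the Riemann--Roch number of $\Psi^{-1}(\nu+\rho-\rho_\tau+\esp)/U_\tau$ with coefficients in $(\Lt_M\otimes\C_{-\nu})/U_\tau$, for any small generic $\esp$ parallel to $\Delta(M)$.
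\end{theo}

\section{Proof of Theorem \ref{theo:main}}

Throughout this section $\Phi$ is proper and $\dim V_x$ is constant on $C$. We have already shown that (H) implies this.

\subsection{The cross-section}\label{sec:cross}

The map $x\mapsto V_x$ is a $K_\C$-equivariant morphism from $C$ to a Grassmannian. By Lemma \ref{lem:parabolic}, its values have the form $\ugot_\zeta\cap\pgot_\C$ with $\zeta\in\kgot$. These subspaces make up finitely many $K_\C$-orbits, all compact. Since $C$ is connected, the image is a single orbit.

We choose a point $V$ of this orbit whose parabolic subalgebra is $\qgot=\qgot_\zeta$ with $\zeta\in\tgot_+$. We use the notations $L,K_L,\lgot_c,\lgot_n$ of Section \ref{sec:def}. The stabilizer of $V$ in $K_\C$ is $Q\cap K_\C$. Put
$$
F=\{x\in C\ \vert\ V_x=V\},\qquad Y=\Lambda_0\vert_F .
$$
Then $C=K\times_{K_L}F$. The projective manifold $F$ is connected, because $K/K_L$ is simply connected. By (\ref{eq:Lambda0}), $\Lambda_0$ is the kernel of a bundle map of constant rank. So $Y$ is a vector bundle over $F$, and $\Lambda_0=K\times_{K_L}Y$.

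The subspace $V^\perp$ lies in $\qgot_x$ for every $x\in F$, so its vector fields on $X$ vanish along $F$. As $\qgot=\kgot_V\oplus V^\perp$, the group $Q$ preserves $F$. Consider the $G_\C$-equivariant map
$$
\jmath:Z=G_\C\times_QF\longrightarrow X .
$$
It identifies the preimage of $C_\qgot$ under $Z\to X_\qgot$ with $C$. At $x\in F$ we have $\T_xZ=\T_xC\oplus\pgot_\C/V^\perp$, and the second summand injects in $N_x=\pgot'_\C/(\qgot_x\cap\pgot'_\C)$. Hence $\jmath$ is an immersion. Let $N'$ be the restriction to $F$ of its normal bundle. We have an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow\pgot_\C/V^\perp\longrightarrow N\vert_F\longrightarrow N'\longrightarrow0,
\end{equation}
and $Y$ is the dual bundle of $N'$.

\begin{lem}\label{lem:trivial}
The ideal $\rgot=\ugot+(\lgot_n)_\C$ of $\qgot$ acts trivially on $F$, on $N'$ and on $\Ecal\vert_F$.
\end{lem}

\begin{proof}
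By Lemma \ref{lem:parabolic}, $\rgot$ lies in the subalgebra generated by $V^\perp$. Take $A\in V^\perp$ and $x\in F$. The action of $A$ on $\T_xX$ anticommutes with $\theta$, so it sends the $(-1)$-eigenspace of $\theta$ into the $(+1)$-eigenspace $\T_xC$. The space $N'_x$ is spanned by the image of the former and is a quotient of $\T_xX/\T_xC$. So $A$ acts by zero on $N'_x$. It also acts by zero on $\Ecal_x$, whose character is $\theta$-invariant.
\end{proof}

Let $\Ucal$ be the open subset of $\lgot_c$ formed by the $\xi$ such that $\ugot\subset\ugot_\xi$.

\begin{prop}\label{prop:cross}
\begin{itemize}
\item[1)] $\Phi(Y)\subset\lgot_c$.
\item[2)] For $y\in Y$, we have $\pgot_{\Phi(y)}=\lgot\cap\pgot$.
\item[3)] $Y=\Phi^{-1}(\Ucal)$.
\item[4)] $\Ocal'=G\cdot Y$. In particular {\rm (H)} holds.
\end{itemize}
\end{prop}

\begin{proof}
1) Let $A\in\rgot\cap\kgot_\C$. By Lemma \ref{lem:trivial}, the holomorphic vector field of $A$ vanishes on $Y$. Its contraction with $\omega$ is, up to sign, $\bar\partial B(\Phi_K,A)$. So the function $B(\Phi_K,A)$ is holomorphic on $Y$. It is invariant under the circle, hence constant on the fibers, hence constant.

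On $\ugot\cap\kgot_\C$ these constants define a $K_L$-invariant linear form. This form is zero because $\ad\zeta$ is invertible on $\ugot$. As $\Phi=\Phi_K$ on $Y$ and $\Phi$ is real, we get $\Phi(Y)\subset\kgot_L$.

For $A\in[\lgot\cap\pgot,\lgot\cap\pgot]$, we compute the constant at a point $x\in F$. We have $\lgot\cap\pgot\subset\qgot_x\cap\overline{\qgot_x}$, so $x$ commutes with $\lgot\cap\pgot$ and $B(x,A)=0$.

2) By 1), $\pgot_{\Phi(y)}$ contains $\lgot\cap\pgot$. For $y=x\in F$ the two spaces have the same dimension by (\ref{eq:dim}).

Now let $y\in Y$ lie over $x$, and take $A\in\pgot_{\Phi(y)}$. By Lemma \ref{lem:proper}, $A$ fixes $y$. So its Hamiltonian, which is the real part of the holomorphic function $-B(f,A)$, is critical at $y$. This holomorphic function is then critical at $y$. It is linear on the fibers of $\Lambda$, so it is critical at every $ty$, and in particular at $x$. Hence $A$ fixes $x$, and $A\in\lgot\cap\pgot$.

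3) Let $x\in F$ and $\xi=\Phi(x)$. For $v\in V$ we have $[v,\bar v]\in\kgot_\C$, so that
$$
B([\xi,v],\bar v)=B([x,v],\bar v).
$$
Since $V\subset\qgot_x$, the eigenvalues of $-i\ad\xi$ on $V$ are $\leq0$. By 2), the eigenvalues of $-i\ad\Phi(y)$ on $V$ do not vanish for any $y\in Y$. As $Y$ is connected, they are all negative. The element $\Phi(y)$ acts by zero on $\lgot\cap\pgot$, so the eigenvalues are negative on the whole of $\ugot=[V,V^\perp]\oplus V$. Thus $\Phi(Y)\subset\Ucal$.

Conversely, suppose that $\Phi(m)\in\Ucal$. Then $m\in\Lambda_0$, so $m=ky$ with $k\in K$ and $y\in Y$. Every $\xi\in\Ucal$ satisfies $\ugot_\xi\cap\pgot_\C=V$. Applying this to $\Phi(m)$ and to $\Phi(y)$ gives $kV=V$. Hence $k\in K_L$ and $m\in Y$.

4) The submanifold $\Lambda_0$ has real codimension $2\dim V$, and ${\rm Re}\,f$ vanishes on it. At $m\in\Lambda_0$, the differential of ${\rm Re}\,f$ maps $\pgot\cdot m$ onto $[\pgot,\Phi(m)]$, which has dimension $2\dim V$ by 2). So $\pgot\cdot m$ is transverse to $\Lambda_0$, and $G\cdot\Lambda_0=G\cdot Y$ is open.

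Suppose that its complement is not empty. The image of the complement under $\Phi$ is closed and $G$-invariant, so it contains a semisimple element. This element is elliptic by Lemma \ref{lem:proper}, and we may take it in $\kgot$. Its preimage then lies in $\Lambda_0$, which is a contradiction.
\end{proof}

So $Y$ is a K\"ahler Hamiltonian $K_L$-manifold, with proper moment map $\Phi\vert_Y$. For $\xi\in\Ucal$ we have $G_\xi\subset L$, and $\lgot_n$ fixes $Y$ by Lemma \ref{lem:proper}. The reduced spaces of $\Ocal'$ under $G$ are therefore those of $Y$ under $K_L$. An element of $\Ucal\cap\tgot$ which is dominant for $K_L$ is dominant for $K$. Hence $\Delta$ is the Kirwan set of $Y$, and $\Phi(\Ocal')=G\cdot\Delta$.

\subsection{The induction formula}

Let $\Lt_Y$ be the pullback to $Y$ of $\Ecal\vert_F\otimes\det N'$. By (\ref{eq:normal}),
\begin{equation}\label{eq:LY}
\Lt_Y\simeq\Lt\vert_Y\otimes\C_{-2\delta^n_\qgot}.
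\end{equation}
For $j,m\geq0$ we put
$$
W^j_m=H^j\big(F,\Lt_Y\otimes S^mN'\big),\qquad W_m=\sum_j(-1)^jW^j_m .
$$
By Lemma \ref{lem:trivial}, $W^j_m$ is a finite dimensional $(\qgot,K_L)$-module on which $\rgot$ acts trivially. It is thus determined by its restriction to $K_L$.

\begin{lem}\label{lem:finite}
Each irreducible representation of $K_L$ has finite multiplicity in $\bigoplus_{j,m}W^j_m$.
\end{lem}

\begin{proof}
We have $\bigoplus_mW^j_m=H^j(Y,\Lt_Y)$. The variety $Y$ is closed in $F\times\pgot'_\C$, so it is projective over $\pgot'_\C$. Hence $\C[Y]$ is a finitely generated algebra, and $H^j(Y,\Lt_Y)$ is a finitely generated module over it. Each isotypic component is then finitely generated over $\C[Y]^{K_L}$. This ring is $\C$ by Lemma \ref{lem:invariants}.
\end{proof}

\begin{prop}\label{prop:induction}
As a $(\ggot,K)$-module, $\pi^{G'}_{\Ocal'}$ is a direct sum of irreducible modules, and
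$$
\pi^{G'}_{\Ocal'}\big\vert_G=\sum_{m\geq0}I_\qgot(W_m).
$$
Each infinitesimal character occurs in only finitely many terms of this sum.
\end{prop}

\begin{proof}
Let $\mathcal{S}$ be the local cohomology sheaf of $\Ecal$ along $C$. By (B), $H^0(C,\mathcal{S})=\pi^{G'}_{\Ocal'}$ and the higher cohomology of $\mathcal{S}$ vanishes.

The map $\jmath$ is an immersion and it is an isomorphism on $C$. So it identifies the formal neighborhood of $C$ in $Z$ with a smooth closed formal subscheme of the formal neighborhood of $C$ in $X$. Its ideal $\mathcal{J}$ is stable under $\ggot$ and $K_\C$. Let $\mathcal{S}_m\subset\mathcal{S}$ be the subsheaf killed by $\mathcal{J}^{m+1}$. These subsheaves form an exhaustive filtration of $\mathcal{S}$ by $(\ggot,K_\C)$-equivariant sheaves. In coordinates adapted to $C\subset Z\subset X$ one finds
$$
\mathcal{S}_m/\mathcal{S}_{m-1}\simeq\Hcal^{c}_{C}\big(Z,\ \Ecal\otimes\det\mathcal{N}\otimes S^m\mathcal{N}\big),
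$$
where $\mathcal{N}=G_\C\times_QN'$ is the normal bundle of $\jmath$ and $c=\dim V$.

The projection $Z\to X_\qgot$ is smooth and projective with fiber $F$, and $C$ is the preimage of $C_\qgot$. The Leray spectral sequence of this projection reads
$$
I^i_\qgot(W^j_m)\ \Longrightarrow\ H^{i+j}(C,\mathcal{S}_m/\mathcal{S}_{m-1}).
$$
By (A), all the modules $H^i(C,\mathcal{S}_m)$ have finite length. Their alternating sum is $\sum_{m'\leq m}I_\qgot(W_{m'})$.

Fix an infinitesimal character $\chi$ of $\ggot$. By (A), only finitely many irreducible modules of $K_L$ can contribute to it. By Lemma \ref{lem:finite}, they occur in $W^j_m$ for only finitely many $m$. So the $\chi$-primary part of $H^i(C,\mathcal{S}_m)$ is independent of $m$ for large $m$. Cohomology commutes with direct limits, so it equals the $\chi$-primary part of $H^i(C,\mathcal{S})$. This proves the formula.

Finally $\pi^{G'}_{\Ocal'}$ is unitary, and it is the union of the submodules $H^0(C,\mathcal{S}_m)$ of finite length. It is therefore semisimple.
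\end{proof}

The $K'$-finite vectors are analytic. Taking closures, we get the corresponding decomposition of the Hilbert space under $G$.

\subsection{Computation of the multiplicities}\label{sec:mult}

It remains to decompose $\sum_mW_m$ under $K_L$.

\begin{lem}\label{lem:preq}
The line bundle $\Lt_Y$ Spin-prequantizes $(Y,\omega,\Phi-\delta_\qgot)$.
\end{lem}

\begin{proof}
Let $L_{2\omega}=G'\times_{G'_\lambda}\C_{2\lambda}$ be the Kostant--Souriau line bundle of $(\Ocal',2\omega)$. On $F$ we have isomorphisms of $K_L$-equivariant bundles
$$
\Ecal^2\simeq L_{2\omega}\otimes\kappa_X,\qquad
\kappa_X\simeq\kappa_F\otimes(\det N')^{-1}\otimes\C_{-2\delta_\qgot},\qquad
\kappa_Y\simeq\kappa_F\otimes\det N'.
$$
They give $\Lt_Y^2\otimes\kappa_Y^{-1}\simeq L_{2\omega}\otimes\C_{-2\delta_\qgot}$ on $F$. This isomorphism extends to $Y$, which retracts equivariantly on $F$.
\end{proof}

Let $r$ be the rank of $Y$. For an integer $k\geq0$, put $R=k+(r+1)/2$. Let $Y_R$ be the symplectic cut \cite{Lerman} of $Y$ at $h=R$. It is the K\"ahler quotient of $Y\times\C$ at the level $R$ of $h+|z|^2/2$. As $h$ is proper, this function increases from $0$ to $+\infty$ along each ray of $Y\oplus\C$. Hence $Y_R$ is the projective bundle
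$$
p:\mathbb{P}(Y\oplus\C)\longrightarrow F .
$$
It is a compact connected Hamiltonian $K_L$-manifold, which contains $\{h<R\}$ as a dense open subset.

Since $2R$ is an integer, the Kostant--Souriau bundle of Lemma \ref{lem:preq} descends to $Y_R$. It becomes $p^*(L_{2\omega}\otimes\C_{-2\delta_\qgot})\otimes O(2R)$. We also have
$$
\kappa_{Y_R}=p^*(\kappa_F\otimes\det N')\otimes O(-r-1).
$$
So $\Lt_R=p^*\Lt_Y\otimes O(k)$ Spin-prequantizes $Y_R$, for the moment map $\Phi-\delta_\qgot$. On $\{h<R\}$ this bundle is isomorphic to $\Lt_Y$. The direct image of $O(k)$ is $\bigoplus_{m\leq k}S^mN'$, and its higher direct images vanish. Therefore
\begin{equation}\label{eq:cut}
RR^{K_L}(Y_R,\Lt_R)=\sum_{m\leq k}W_m .
\end{equation}

The Kirwan polytopes of the $Y_R$, taken for $\Phi$, increase to $\Delta$. So $\Delta$ is convex. For large $R$, these polytopes have the same affine hull as $\Delta$, and they determine the same face $\tau$ of the Weyl chamber of $K_L$. Translating by the central element $\delta_\qgot$ does not change $\tau$.

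The set $\sigma=\Ucal\cap\tau$ is a facet of $\tgot$, and it contains the relative interior of $\Delta$. By Proposition \ref{prop:cross}, $\Phi^{-1}(\sigma)$ is the preimage of $\tau$ in $Y$, which is a symplectic submanifold. The group $G_\sigma$ is generated by $K_\sigma=(K_L)_\tau$ and by $\exp\lgot_n$, which acts trivially on $Y$. This proves the first two points of Proposition \ref{prop:reduced}.

Now let $\nu\in\overline\tau$ be a dominant weight of $K_L$. With $\rho$ and $\rho_\tau$ taken for $K_L$, put
$$
\mu=\nu+\delta_\qgot+\rho-\rho_\tau .
$$
We apply Theorem \ref{theo:compact} to (\ref{eq:cut}) and let $k$ tend to infinity. By Lemma \ref{lem:finite}, the multiplicity of $V_\nu^{K_L}$ is eventually constant. Call this constant ${\rm m}_\nu$. It is zero if $\mu\notin\Delta$.

Suppose that $\mu\in\Delta$. Then $\mu\in\sigma$ and $\delta_\mu=\delta_\qgot+\rho-\rho_\tau$, so $\nu=\mu-\delta_\mu$. The character $\C_\nu$ of $K_\sigma$ is trivial on $\lgot_n\cap\kgot$, so it extends to $G_\sigma$. Hence $G\cdot\mu$ is admissible.

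Since $\Phi$ is proper, the fibers $\Phi^{-1}(\mu+\esp)$ lie in $\{h<R\}$ for large $R$ and small $\esp$. Moreover $\mu^\sharp=\nu+2\delta^n_\qgot$, so (\ref{eq:LY}) gives
$$
\Lt_Y\otimes\C_{-\nu}\simeq\Lt\vert_Y\otimes\C_{-\mu^\sharp}.
$$
Thus ${\rm m}_\nu$ is the Riemann--Roch number of Proposition \ref{prop:reduced}, for every small generic $\esp$. By Lemma \ref{lem:stages}, each $\mu\in\widehat\sigma\cap\Delta$ comes from such a dominant weight $\nu$. This completes the proof of Proposition \ref{prop:reduced}.

We can now conclude. We have shown that $\sum_mW_m=\sum_\nu{\rm m}_\nu V_\nu^{K_L}$. Lemma \ref{lem:stages} gives $I_\qgot(V^{K_L}_\nu)=\pi^G_{G\cdot\mu}$ whenever $\mu\in\Delta$. Proposition \ref{prop:induction} then yields
$$
\pi^{G'}_{\Ocal'}\big\vert_G=\sum_{\mu\in\widehat\sigma}\spinq(M_\mu)\,\pi^G_{G\cdot\mu}.
$$
By (A), only finitely many $\mu$ contribute to a given infinitesimal character. If $\mu$ is good, it is the only one for its infinitesimal character by Lemma \ref{lem:good}, and $\pi^G_{G\cdot\mu}$ is irreducible by (C). Theorem \ref{theo:main} is proved. \hfill$\square$

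\subsection{Two examples}

The first example checks the shifts against a known non-tempered branching law. The second shows why the assumption on the image of $\Phi$ is there.

\begin{exam}\rm
Let $G'=SO_0(p,r+s)$ and $G=SO_0(p,r)\times SO(s)$, with $p,s\geq3$ and $r\geq1$. Take $\lambda$ in $\mathfrak{so}(2)\subset\mathfrak{so}(p)$, with coordinate $t>0$, and write $\pi_t$ for the corresponding representations. The map $\Phi$ is proper and $K$ is transitive on the quadric $C$, so (H) holds.

Here $F$ is a point, $Y=\C^s$, and $\Delta=\{(a,b)\ \vert\ a\geq t+b,\ b\geq0\}$. The reduced spaces are points, with orbifold group $\Z/2$. The admissible parameters are $a=t+s/2+m$ and $b=l+s/2-1$, and the number $\spinq$ is $1$ exactly when $m-l$ is even and $\geq0$. Let $\Hcal^l$ be the space of spherical harmonics of degree $l$. We obtain
$$
\pi_t\big\vert_G=\bigoplus_{l,j\geq0}\pi_{t+s/2+l+2j}\boxtimes\Hcal^l(\R^s),
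$$
which is Kobayashi's formula \cite{Kob93}.
\end{exam}

\begin{exam}\label{ex:ladder}\rm
Let $G'=U(p,q)$ and $G=U(1)\times U(p-1,q)$, with $p\geq2$ and $q\geq1$. Let $\Ocal'$ be the orbit of the elements $it\,vv^*$, where $t>0$ and $\langle v,v\rangle=1$. Writing $v=(v_0,v')$, we have $\Phi=(it|v_0|^2,\,it\,v'v'^*)$. This map is proper. Its second component is non-zero and nilpotent when $|v_0|=1$ and $v'\neq0$.

The restriction to $G$ is a sum of ladder representations with parameters $t-j-1/2$, for $j\geq0$ (see \cite{KaV}). Those with positive and with negative parameter are attached to two different facets. When $t\in1/2+\Z$ the parameter $0$ occurs as well, and this representation is attached to a nilpotent orbit.
\end{exam}

\end{document}
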